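\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[text={6in,9in},centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\HH{\mathcal H}
\def\vp{\varphi}
\def\ve{\varepsilon}

\begin{document}

\title[Phase transitions on carpet lattices]{On the existence of phase transitions on \\ generalized Sierpi\'nski carpet lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60K35; Secondary 28A80, 82B43}
\keywords{Generalized Sierpi\'nski carpets, percolation, Ising model, cut points, decidability.}

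\begin{abstract}
We give a necessary and sufficient condition for Bernoulli percolation on the lattice of a generalized Sierpi\'nski carpet to have a non-trivial phase transition, and we show that an algorithm decides this condition from the digit set. No symmetry is assumed. For connected carpets, the result also determines when the Ising model has a phase transition. The growth of cutsets does not govern the answer: we exhibit a lattice with $p_c=1$ whose cutsets grow like a power of the scale, and a lattice with $p_c<1$ whose cutsets grow at most logarithmically.
\end{abstract}

\maketitle

\section{Introduction}

Percolation and the Ising model have phase transitions on $\Z^2$ but not on $\Z$. Fractal lattices lie between these two graphs, and one would like to know which of them behave like $\Z^2$. The question goes back to Gefen, Mandelbrot and Aharony~\cite{GMA80,GAM84}. Their renormalization arguments led to the widely quoted rule that a transition occurs exactly when the fractal is infinitely ramified, that is, when the number of bonds needed to cut out large pieces is unbounded.

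The main testing ground has been the family of carpet lattices. Kumagai~\cite{Kum97} gave a condition on the digit set which ensures that the critical probability $p_c$ is less than $1$, and Shinoda~\cite{Shi02} gave a more flexible one. By a theorem of Kozma~\cite{Koz07} on planar graphs of polynomial growth, it is also enough that the isoperimetric dimension exceed $1$. For the standard carpet, Higuchi and Wu~\cite{HW06} proved that the transition is sharp. The conditions just mentioned are only sufficient. As far as we know, the problem of determining all carpet lattices with $p_c<1$ has remained open, and the purpose of this paper is to solve it.

Fix $N\geq 2$ and a digit set $\D\subsetneq\{0,\ldots,N-1\}^2$ containing $(0,0)$. The attractor $F=F(N,\D)$ of the maps $z\mapsto (z+i)/N$, $i\in\D$, is a \emph{generalized Sierpi\'nski carpet} (GSC). We use the following notation.

\begin{enumerate}
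\item $\|\cdot\|$ is the maximum norm, and distances refer to it. We put $Q_0=\{0,\pm(1,0),\pm(0,1)\}$.
\item For $k\in\Z$ and $z\in\Z^2$, the level-$k$ \emph{square} with \emph{index} $z$ is $N^{-k}(z+[0,1]^2)$. For $k=0$ it is written $[z]$. The center of a square $s$ is $c(s)$.
\item A square is a \emph{hole} if its index, reduced modulo $N$, is not in $\D$.
\item A square is \emph{vacant} if it is contained in a hole or is not contained in the quadrant $[0,\infty)^2$. The set of vacant squares is $\E_\infty$.
\item A \emph{link} is a pair $e=(u,u')$ of squares of the same level $k$. Its \emph{type} is the index of $u'$ minus that of $u$. We write $\E(e)$ for the set of squares contained in $u$, in $u'$, or in a hole of level greater than $k$.
\item The sets $\E_\infty$ and $\E(e)$ are called \emph{scenes}. A \emph{chain} in a scene $\E$ is a finite sequence in $\E$ in which any two consecutive squares either are strictly nested or form a link.
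\end{enumerate}

The \emph{carpet lattice} $G=G(N,\D)$ is the subgraph of $\Z^2$ formed by the corners and sides of the non-vacant level-$0$ squares. These are the squares $[z]$ of the quadrant for which all base-$N$ digits of $z$ belong to $\D$. Each edge is \emph{open} with probability $p$ and \emph{closed} otherwise, independently. The number $p_c(G)$ is the infimum of the $p$ for which an infinite open cluster exists with positive probability, with $\inf\varnothing=1$.

Our criterion involves two families of curves. A free curve can be followed, without meeting open edges, with probability tending to $1$ as the mesh is refined. For a cheap curve this probability stays bounded away from $0$.

\begin{definition}\label{de:free}
To each link $e=(u,u')$ we attach \emph{free} and \emph{cheap curves of $e$}, running from $c(u)$ to $c(u')$. A \emph{free} (resp.\ \emph{cheap}) \emph{curve in a scene $\E$} is obtained from a chain in $\E$ by joining the centers of nested squares by segments and using a free (resp.\ cheap) curve of each link. The families are the smallest ones obeying the following rules.
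\begin{enumerate}[(R1)]
\item If the type of $e$ is in $Q_0$, the segment from $c(u)$ to $c(u')$ is free. Free curves are cheap.
\item A free (resp.\ cheap) curve in $\E(e)$ from $u$ to $u'$ is a free (resp.\ cheap) curve of $e$.
\item Let $\vp(z)=N^{-t}z+b$, where $t\geq1$ and $\vp(u)$ is a square, and let $x$ be its fixed point. Let $\alpha,\alpha'$ be free curves in $\E(e)$ from $u$ to $\vp(u)$ and from $u'$ to $\vp(u')$. Let $\gamma$ run along $\alpha,\vp(\alpha),\vp^2(\alpha),\ldots$ to $x$, and then backwards along $\ldots,\vp(\alpha'),\alpha'$. Then $\gamma$ is a cheap curve of $e$.
\item If in addition some cheap curve of $e$ misses $x$, then this $\gamma$ is free.
\end{enumerate}
A vector of $\Z^2$ is a \emph{free} (resp.\ \emph{cheap}) \emph{type} if it is the type of a link having a free (resp.\ cheap) curve.
\end{definition}

Rule (R3) describes a periodic bottleneck. Rule (R4) says that a bottleneck which can be bypassed once can be bypassed at every scale, and is then no obstacle to a cut. Discarding it may create new bottlenecks, so the rules have to be iterated.

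Our main results are the following.

\begin{theorem}\label{thm:criterion}
We have $p_c(G)=1$ if and only if at least one of the following holds:
\begin{enumerate}[\rm(A)]
\item some non-zero vector of $N\Z^2$ is a free type;
\item some closed cheap curve in $\E_\infty$ misses the origin and has non-zero winding number around it.
\end{enumerate}
If neither holds, the origin lies in an infinite open cluster with probability at least $1-C\sqrt{1-p}$, where $C=C(N,\D)$.
\end{theorem}

Conditions (A) and (B) refer to infinitely many curves. Nevertheless a finite computation settles them.

\begin{theorem}\label{thm:algorithm}
There is an algorithm which, given $N$ and $\D$, decides whether $p_c(G(N,\D))<1$.
\end{theorem}

When $F$ is connected, so is $G$. By Lemma~\ref{lem:ising}, the two theorems then apply equally to site percolation and to the Ising model.

The key idea comes from the work of Ruan, Wang and Xiao~\cite{RWX22} on cut points of GSCs. They record the positions of the two sides of a cut at successive levels, find a repetition, and deduce that the cut reproduces itself around the fixed point of a similarity. We apply this to dual paths in percolation. A connection across a bottleneck, examined at finer and finer levels, must split into two costly connections, become long, or return to an earlier position. The first two events are unlikely. The third produces a periodic point, and only this point needs to be examined further. We also borrow a device of Lau, Luo and Rao~\cite{LLR13}, who describe connections in the complement of $F+\Z^2$ by the vector between two deleted squares. Our types are modelled on their admissible vectors.

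Finally, we compare the criterion with the ramification rule. Let $\kappa_n(G)$ be the least number of vertices needed to meet every infinite self-avoiding path of $G$ starting in $[0,N^n)^2$.

\begin{theorem}\label{thm:examples}
There is a connected GSC with $\kappa_n(G)\geq 2^n$ and $p_c(G)=1$. There is also a connected GSC with $\kappa_n(G)=O(n)$ and $p_c(G)<1$.
\end{theorem}
\begin{proof}
These are Examples~\ref{exa:u} and~\ref{exa:log}.
\end{proof}

Section 2 states the results that we quote, and Section 3 contains elementary facts about free and cheap curves. In Section 4 we show that (A) and (B) prevent percolation. Section 5 proves the two main theorems, apart from one probabilistic estimate which occupies Section 6. The examples are in Section 7.

\section{Preliminary results}

We call an event \emph{increasing} if it states that, in some prescribed family of finite edge sets, at least one set is entirely closed. Such events \emph{occur disjointly} if they have pairwise disjoint witnessing sets.

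\begin{lemma}[Harris and BK inequalities, {\cite[Chapter 2]{Gri99}}]\label{lem:bk}
Finitely many increasing events all occur with probability at least the product of their probabilities. They occur disjointly with probability at most this product.
\end{lemma}

\begin{lemma}[{\cite[Section 11.2]{Gri99}}]\label{lem:dual}
If the open cluster of the origin in $G$ is finite, then the origin is surrounded by a circuit of distinct level-$0$ squares in which consecutive squares share a side that is not an open edge of $G$.
\end{lemma}

\begin{lemma}[\cite{Hag00}]\label{lem:ising}
For an infinite connected graph of bounded degree, the following are equivalent: $p_c<1$ for bond percolation; $p_c<1$ for site percolation; the Ising model has more than one Gibbs measure at some positive temperature.
\end{lemma}

\begin{lemma}[B\"uchi and Bruy\`ere, see \cite{BHMV94}]\label{lem:buchi}
Let $V_N(m)$ be the largest power of $N$ dividing $m$. The first-order theory of $(\mathbb N,+,V_N)$ is decidable. The powers of $N$, and the base-$N$ digit of a number at a given power of $N$, are definable in it.
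\end{lemma}

\section{Basic observations on links and curves}

Two facts will be used without comment. First, if both squares of a link $e$ belong to a scene $\E$, then $\E(e)\subset\E$. Second, suppose that $\psi(z)=N^tz+b$, $t\in\Z$, maps the squares of $e$ to squares. Then $\psi$ maps the holes of level greater than that of $e$ onto the holes of level greater than that of $\psi(e)$. Hence $\psi(\E(e))=\E(\psi(e))$, and by induction $\psi$ carries free and cheap curves of $e$ to those of $\psi(e)$. Both families are also invariant under reversal. In the situation of (R3) we have $\vp(\E(e))\subset\E(e)$.

For $V\subset\Z^2$, a \emph{$V$-chain} is a chain whose links have types in $V$. The diameter of a link is that of the union of its squares.

\begin{lemma}\label{lem:refine}
Let $e=(u,u')$ have free (resp.\ cheap) type and let $\delta>0$. Then $u$ and $u'$ are joined by a chain in $\E(e)$ whose links have free (resp.\ cheap) types and diameters less than $\delta$.
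\end{lemma}
\begin{proof}
We use induction on the rules. For (R1), choose tiny equal or adjacent subsquares of $u$ and $u'$. For (R2), refine each link of the chain. For (R3) and (R4), choose $l$ so that $\vp^l(e)$ has diameter less than $\delta$. Join $u$ to $\vp^l(u)$ and $u'$ to $\vp^l(u')$ by the images of refined chains for $\alpha$ and $\alpha'$. Then insert the link $\vp^l(e)$, which has the same type as $e$.
\end{proof}

The next argument is adapted from~\cite[Theorem 2.2]{LLR13}.

\begin{lemma}\label{lem:long}
If there is a free (resp.\ cheap) type $q$ with $\|q\|\geq N^2$, then there is a non-zero free (resp.\ cheap) type in $N\Z^2$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:refine} to $([0],[q])$ with $\delta=1$. Keep the part of the chain from its last square in $[0]$ to the next square in $[q]$. The inner squares of this part lie in holes of positive level. The level-$0$ squares containing two consecutive terms touch each other, so at least $N^2+1$ level-$0$ squares are visited. Two of them, $[z]\neq[z']$, have indices congruent modulo $N$. The part of the chain between the two visits, extended by $[z]$ and $[z']$, lies in the scene of $([z],[z'])$. Now use (R2).
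\end{proof}

\begin{lemma}\label{lem:line}
Suppose that $Nv$ is a cheap type, where $v\in\Z^2\setminus\{0\}$. Let $s,s'$ belong to a scene $\E$, and let a segment $\sigma$ parallel to $v$ join their interiors. For every $\delta>0$, some cheap curve in $\E$ from $s$ to $s'$ lies in the union of their interiors and the $\delta$-neighborhood of $\sigma$.
\end{lemma}
\begin{proof}
For large $k$, take a level-$k$ hole within distance $N^{1-k}$ of the initial point of $\sigma$. Its translates by multiples of $N^{1-k}v$ are holes, and they lead along $\sigma$ from inside $s$ to inside $s'$. Join consecutive ones by copies of one fixed cheap curve.
\end{proof}

\section{Obstructions to percolation}

In this section $0<p<1$ is fixed and $\ve=1-p$. By \emph{percolation at depth $n$} we mean percolation on all edges of $N^{-n}\Z^2$. For a set $\E$ of squares, let $X_n(\E)$ be the union of the corners and the open sides of the level-$n$ squares not in $\E$. Thus $X_0(\E_\infty)$ is the open subgraph of $G$. If $\E$ is a scene, the interior of every square of $\E$ misses $X_n(\E)$.

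Let $\gamma$ be a cheap curve in $\E$. Let $B_n(\gamma,\E,\delta)$ be the event that some curve with the same endpoints misses $X_n(\E)$ and, suitably parametrized, is uniformly within $\delta$ of $\gamma$. This event is increasing and depends only on the edges meeting the closed $\delta$-neighborhood of $\gamma$. It occurs when these edges are all closed, so it has positive probability.

\begin{lemma}\label{lem:follow}
Let $\delta>0$. If $\gamma$ is cheap in $\E$, then $\inf_{n\geq0}\P(B_n(\gamma,\E,\delta))>0$. If $\gamma$ is free in $\E$, then $\P(B_n(\gamma,\E,\delta))\to1$ exponentially fast.
\end{lemma}
\begin{proof}
The assertions pass from curves of links $e$, taken with the scene $\E(e)$, to curves along chains. This follows from Harris' inequality for cheap curves and from a union bound for free ones. So we use induction on the rules, and only (R3) and (R4) require an argument. We may assume that $e$ has level $0$. For a curve $\beta$ in $\E(e)$ and $lt\leq n$, put
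\[
B_{n,l}(\beta,\delta)=B_n(\vp^l(\beta),\E(e),\delta N^{-lt}).
\]
Since $\vp^l(\E(e))\subset\E(e)$, rescaling gives
\begin{equation}\label{eq:scale}
\P(B_{n,l}(\beta,\delta))\geq \P(B_{n-lt,0}(\beta,\delta)).
\end{equation}

For (R3), let $i=\lfloor n/t\rfloor$. The event $B_{n,0}(\gamma,\delta)$ occurs if $B_{n,i}(\gamma,\delta)$ occurs together with $B_{n,l}(\alpha,\delta)$ and $B_{n,l}(\alpha',\delta)$ for all $l<i$. Its probability is therefore at least
\[
\min_{0\leq h<t}\P(B_{h,0}(\gamma,\delta))\cdot\prod_{h\geq0}\P(B_{h,0}(\alpha,\delta))\,\P(B_{h,0}(\alpha',\delta)).
\]
This is positive by the induction hypothesis for the free curves $\alpha,\alpha'$.

For (R4), let $\beta$ be a cheap curve of $e$ missing $x$, and let $\delta_0=\dist(x,\beta)/2$. By~\eqref{eq:scale} and induction, the events $B_{n,l}(\beta,\delta_0)$ have probability at least some $c_0>0$. The $l$-th event depends on the edges meeting the image under $\vp^l$ of a fixed annulus around $x$. Hence, for a large fixed $l_0$ and all large $n$, the events indexed by the positive multiples $l\leq n/(2t)$ of $l_0$ are independent.

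Enlarge $l_0$ so that $\vp^{l_0}$ maps the union of $\gamma$ and the $\delta_0$-neighborhood of $\beta$ to a set of diameter less than $\delta$. Suppose that one of these independent events occurs, and that $B_{n,l}(\alpha,\delta)$ and $B_{n,l}(\alpha',\delta)$ occur for all $l\leq n/(2t)$. Then $B_{n,0}(\gamma,\delta)$ occurs. By independence and~\eqref{eq:scale}, both suppositions fail with exponentially small probability.
\end{proof}

\begin{proposition}\label{prop:loop}
Condition {\rm(B)} implies $p_c(G)=1$.
\end{proposition}
\begin{proof}
Let $\gamma$ be the closed curve and let $\delta=\dist(0,\gamma)/2$. The scene $\E_\infty$ is invariant under multiplication by $N$. By Lemma~\ref{lem:follow}, the events $B_0(N^l\gamma,\E_\infty,N^l\delta)$, $l\geq0$, have probabilities bounded away from $0$. They are independent along a suitable arithmetic progression, so almost surely infinitely many occur. Every vertex is then surrounded by a closed curve missing the open subgraph.
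\end{proof}

Under (A), cuts are available in one direction only. We show that they are so reliable that rare transversal cuts suffice to complete a loop.

\begin{proposition}\label{prop:freeline}
Condition {\rm(A)} implies $p_c(G)=1$.
\end{proposition}
\begin{proof}
Let $Nv\neq0$ be free and let $s$ be a level-$1$ hole. Let $\HH$ be the set of squares contained in holes of positive level; it is $\Z^2$-periodic. Fix a large open ball $U$ containing $s$ and $s+v$. Let $f_h$ be the probability that no curve in $U\setminus X_h(\HH)$ joins $c(s)$ to $c(s)+v$. The link $(s,s+v)$ has type $Nv$, so $f_h\to0$ by Lemma~\ref{lem:follow} if $U$ is large enough.

\textbf{Claim}. For every $b<N$ we have $f_h\leq\exp(-b^h)$ for all large $h$.

Let $k$ be large and let $z\in\Z^2$ satisfy $N^{-k}(s+z)\subset s$. The holes $N^{-k}(s+z+iv)$, $0\leq i\leq N^k$, lead from inside $s$ to inside $s+v$. Except with probability $N^kf_h$, consecutive ones are joined within the sets $N^{-k}(U+z+iv)$ by curves missing $X_{h+k}(\HH)$. These sets form a tube of width $O(N^{-k})$ inside $U$. We can choose at least $cN^k$ such tubes at mutual distances greater than $N^{-k}$, where $c>0$ is independent of $k$. Thus
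\[
f_{h+k}\leq (N^kf_h)^{cN^k}\leq f_h^{\,cN^k/2}
\]
once $h$ is large. Choosing $k$ with $cN^k/2>b^k$ proves the claim.

Choose $w\in\{(1,0),(0,1)\}$ not parallel to $v$, and put $b_0=|\D|/N<N$. The convex hull of $s\cup(s+w)$ consists of $N^{h-1}$ rows of level-$h$ squares parallel to $w$. At most $2|\D|^h$ of these squares are outside $\HH$, so some row contains at most $2Nb_0^h$ of them. If all their sides are closed, the midline of the row joins $s$ to $s+w$ and misses $X_h(\HH)$. This has probability at least $\rho_h=\ve^{8Nb_0^h}$, and the translates of this event by multiples of $v$ are independent.

Take $\max\{1,b_0\}<b_1<b<N$ and $M=\lfloor\exp(b_1^h)\rfloor$. Consider the holes $s_{i,j}=s+iw+jv$ with $|i|\leq M$ and $|j|\leq2M$. We ask for all the connections from $s_{i,j}$ to $s_{i,j+1}$. For each $i$ we also ask for a connection from $s_{i,j}$ to $s_{i+1,j}$ with some $j\in[M,2M]$, and for one with some $j\in[-2M,-M]$. The probability of failure is at most
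\[
(4M+1)^2\exp(-b^h)+2(2M+1)(1-\rho_h)^M,
\]
which tends to $0$. These connections yield a closed curve that misses $X_h(\HH)$ and winds around a ball centered at $0$ of radius comparable to $M$. Since $N^h\HH\subset\E_\infty$, rescaling shows that the cluster of any given vertex of $G$ is almost surely finite.
\end{proof}

\section{Detecting percolation in finitely many steps}

\subsection{Positions of the two sides of a bottleneck}

\begin{definition}
A \emph{subdivision} of a level-$k$ link $(u,u')$ is a sequence $s_0,\ldots,s_m$ of level-$(k+1)$ squares, $m\geq1$, such that $s_0\subset u$, $s_m\subset u'$, and the inner squares $s_1,\ldots,s_{m-1}$ are holes. Its links are the pairs $(s_{i-1},s_i)$. A set $V$ with $Q_0\subset V\subset\Z^2$ is \emph{saturated} if it contains the type of every link that has a subdivision with all types in $V$.
\end{definition}

The free types and the cheap types form saturated sets, by (R1) and (R2). Any part $s_a,\ldots,s_b$ of a subdivision is a subdivision of the link formed by the level-$k$ squares containing $s_a$ and $s_b$. Consequently, if $V$ is finite and saturated, subdivisions with types in $V$ stay within a bounded distance of their starting point. Saturation of a finite set $V$ is decidable: explore the subdivisions with types in $V$ that start in $[0]$, and stop if one reaches a square $[z]$ with $z\notin V$.

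Fix a finite saturated set $Q$. Put $R=\max_{q\in Q}\|q\|$ and $K=N^2|Q|$. The \emph{skeleton} of a subdivision is the list of its links with types outside $Q$. If the subdivided link has type outside $Q$, the skeleton is non-empty.

\begin{lemma}\label{lem:skeleton}
Let $q_1,\ldots,q_m\notin Q$. There are at most $K^{m+1}$ pairs consisting of a vector $q$ and a skeleton of $([0],[q])$ with types $q_1,\ldots,q_m$. For each of them,
\[
\|q\|\leq (m+1)R+m+\frac1N\sum_{i=1}^m\|q_i\|.
\]
\end{lemma}
\begin{proof}
The links of the skeleton divide the subdivision into $m+1$ parts with types in $Q$. By saturation, each part moves the containing level-$0$ square by a vector of $Q$. This leaves at most $K$ choices for the first square of each successive link of the skeleton, and then for $q$. The $i$-th link moves the containing level-$0$ square by at most $1+\|q_i\|/N$.
\end{proof}

Let $e$ have type $q\notin Q$. A link $e'$ is a \emph{successor} of $e$ if some skeleton of $e$ consists of $e'$ alone. We then write $q\to q'$, where $q'$ is the type of $e'$. By Lemma~\ref{lem:skeleton}, every sequence $q_0\to\cdots\to q_i$ satisfies
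\begin{equation}\label{eq:back}
\|q_l\|\leq 2^{l-i}\|q_i\|+4R+2,\qquad 0\leq l\leq i.
\end{equation}
Call $q\notin Q$ \emph{recurrent} if it lies on a cycle of the relation $\to$. Going around the cycle repeatedly in~\eqref{eq:back} gives $\|q\|\leq4R+2$. So the recurrent types form a finite set, computable from $Q$.

We can now carry out the repetition argument of~\cite{RWX22}. Let $e=(u,u')$ be a level-$0$ link of recurrent type. Some iterated successor of $e$ has the same type, and hence equals $\vp(e)$ for a map $\vp(z)=N^{-t}z+b$ with $t\geq1$. The remaining parts of the subdivisions give
\begin{equation}\label{eq:pump}
\text{$Q$-chains in $\E(e)$ from $u$ to $\vp(u)$ and from $u'$ to $\vp(u')$.}
\end{equation}

\begin{definition}
A \emph{system of gates} for $Q$ consists of one triple $(e,\vp,\Omega)$ for each recurrent type, with $e,\vp$ as above and $\Omega=\R^2$, together with the \emph{corner gate}
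\[
e_0=([(-1,0)],[(0,-1)]),\qquad \vp(z)=z/N,\qquad \Omega=[0,\infty)^2.
\]
Fix a gate, let $x$ be the fixed point of $\vp$, and let $W\subset\Z^2$ and an integer $L\geq2$ be given. A link $(w,w')$ of level $j\geq0$ and type $q$ is \emph{remote} if
\[
\dist(x,w)\geq L(\|q\|+1)N^{-j}.
\]
The \emph{passable} links form the smallest family that contains the remote links with types in $W$, and contains every link of level $\geq0$ having a subdivision into passable links with inner squares in $\Omega$.

We call $(Q,W,L)$, with a system of gates, a \emph{certificate} if $W$ is saturated, $W$ contains $Q$ and all recurrent types, and for no gate $(e,\vp,\Omega)$ is $e$ passable.
\end{definition}

\begin{proposition}\label{prop:peierls}
If a certificate exists, then the open cluster of the origin in $G$ is finite with probability at most $C\sqrt{1-p}$.
\end{proposition}

The proof is a multiscale estimate which is independent of the rest of this section, and we postpone it to Section 6.

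If the link $e=(u,u')$ of a gate is passable, unfolding the definition gives a $W$-chain in $\E(e)$ from $u$ to $u'$ whose links are remote and whose squares lie in $u$, $u'$ or $\Omega$. We call it a \emph{passage}. For the corner gate, no remote link has one square in $u$ and the other in $u'$, since such a link is within its own diameter of the origin.

\subsection{Two kinds of verifiable certificates}

\begin{lemma}\label{lem:finitecheck}
For finite $W$, it is decidable whether given data form a certificate.
\end{lemma}
\begin{proof}
After checking the conditions on $Q$ and $W$, only passability remains. By saturation, passable links have types in $W$. The map $\vp$ is a bijection from level-$j$ links to level-$(j+t)$ links, and it respects types, remoteness, subdivisions and $\Omega$. Modulo $\vp$, there are finitely many non-remote links with types in $W$. Each has finitely many subdivisions with types in $W$ and no repeated inner square. The passable ones are therefore found by a finite monotone iteration.
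\end{proof}

For the second kind, let $V$ be the union of $Q$ and the recurrent types, and let $\overline V$ be the smallest saturated set containing $V$. By repeated subdivision, the squares of any link $e'$ with type in $\overline V$ are joined by a $V$-chain in $\E(e')$.

Let $v\in\Z^2\setminus\{0\}$ have non-negative entries. Given $L$, we say that $v$ \emph{separates} a gate with link $e=(u,u')$ if the line $\ell=x+\R v$ has the following properties:
\begin{enumerate}[(S1)]
\item $\ell$ meets the interior of no square of $\E(e)$, and $u,u'$ lie on opposite sides of $\ell$;
\item no remote link $(w,w')$ in $\E(e)$ with type in $V$ has its squares on opposite sides of $\ell$. For the corner gate, we require this only of links with $\langle c(w),v\rangle>0$.
\end{enumerate}

\begin{lemma}\label{lem:sepcheck}
It is decidable whether $v$ separates a gate. If $v$ separates all gates, then $(Q,\overline V,L')$ is a certificate for all large $L'$.
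\end{lemma}
\begin{proof}
Encode a square of level $j\geq0$ and index $z$ by $(z,N^j)$, writing integers as differences of natural numbers. Lying in a hole of positive level is a condition on the last $j$ digits of $z$, which for negative entries are read after adding a large power of $N$. Since $x$ is rational and $V$ is finite, all other conditions in (S1) and (S2) are Boolean combinations of rational linear inequalities in $(z,N^j)$. So Lemma~\ref{lem:buchi} applies.

Suppose that a separated gate has a passage for $(\overline V,L')$. By (S1), some link $e'$ of the passage changes sides. Expand $e'$ into a $V$-chain in $\E(e')$. Some link $e''$ of this chain also changes sides.

If both squares of $e''$ lie in holes of positive level, its translate by a large positive multiple of $v$ contradicts (S2). Otherwise a square of $e''$ lies in a square of $e'$. The type of $e''$ is bounded and its level is at least that of $e'$, so $e''$ is remote for $L$ when $L'$ is large. For the corner gate, $e'$ has a square in the quadrant, lies within its diameter of $\ell$, and is far from the origin compared with its diameter. It is therefore close to the positive ray of $\ell$, and $\langle\cdot,v\rangle>0$ on $e''$. In each case (S2) is contradicted.
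\end{proof}

\subsection{Proofs of Theorems~\ref{thm:criterion} and~\ref{thm:algorithm}}

\begin{proposition}\label{prop:exists}
Suppose that {\rm(A)} and {\rm(B)} both fail. Then the set $Q$ of free types is finite. Moreover, either $Q$ is part of a certificate with finite $W$, or for some $L$ there is a vector $v$ separating all gates of a system for $Q$.
\end{proposition}
\begin{proof}
Finiteness follows from Lemma~\ref{lem:long}. Fix a system of gates, and consider a gate of recurrent type with link $e=(u,u')$. By~\eqref{eq:pump} and (R3), its type is cheap. Since the type is not free, (R4) shows that
\begin{equation}\label{eq:nobypass}
\text{every cheap curve of $e$ passes through $x$.}
\end{equation}
Also, $x$ is interior to no square $s\in\E(e)$. Otherwise $s$ would contain $\vp^l(u)$ and $\vp^l(u')$ for large $l$, and the type of $e$ would be free by~\eqref{eq:pump} and (R2). So the segments joining nested squares of $\E(e)$ miss $x$. The same is true for the corner gate.

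\textbf{Case 1}. The set $W$ of cheap types is finite. Fix a cheap curve for each type in $W$. Take $L$ so large that the corresponding curve of any remote link lies in a ball not containing $x$. A passage for a gate of recurrent type would then contradict~\eqref{eq:nobypass}.

Consider a passage for the corner gate. The polygon through its centers stays in the union of the open upper and right half-planes. Closing it up through $[(-1,-1)]$ gives a polygon with winding number $\pm1$. Replacing the segment of each remote link by its cheap curve does not change the winding number. Since $\E(e_0)\subset\E_\infty$, we obtain (B), a contradiction. So $(Q,W,L)$ is a certificate.

\textbf{Case 2}. There are infinitely many cheap types. By Lemma~\ref{lem:long}, some $Nv\neq0$ is cheap. If the entries of $v$ have strictly opposite signs, a segment parallel to $v$ joins the interiors of the two squares of $e_0$ across the open quadrant, and Lemma~\ref{lem:line} yields (B). So we may assume that the entries are non-negative. Fix a cheap curve for each type in the finite set $V$. Choose $L$ so large that the curve of a remote link misses $x$, and that $\langle\cdot-x,v\rangle$ has constant sign on this curve if the link changes sides of $\ell$.

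We first treat the corner gate. Its two squares lie on opposite sides of $\ell$. Suppose that (S1) or (S2) fails. Then some cheap curve in $\E_\infty$, contained in $\{\langle\cdot,v\rangle>0\}$, joins two squares on opposite sides of $\ell$. For (S2) this is immediate. For (S1), the offending square lies in a hole of positive level; translate it far along $v$ and take a subsquare on each side. By Lemma~\ref{lem:line}, we can continue from both ends in the direction $-v$, without meeting $\ell$, far into $\{\langle\cdot,v\rangle<0\}$. All squares in this half-plane are vacant, so the curve can be closed up there. This gives (B), a contradiction.

Now take a gate of recurrent type. Let $\xi$ be a non-zero affine function vanishing on $\ell$.

\textbf{Claim}. If $\xi$ takes positive values on $u$ and on a square $s\in\E(e)$, then for all large $i$ some cheap curve in $\E(e)$ joins $u$ to $\vp^i(s)$ and misses $x$.

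For large $i$, the image under $\xi$ of the interior of $\vp^i(s)$ contains an interval $[a,a']$ with $0<a<a'<\max_u\xi$. Choose $l$ with $\xi<a$ on $\vp^l(u)$. By~\eqref{eq:pump} and Lemma~\ref{lem:refine}, there is a $Q$-chain from $u$ to $\vp^l(u)$ whose links are as small as we like. Let $s^*$ be its first square on which $\min\xi<a'$. Then $\max_{s^*}\xi>a$, because $s^*$ equals $u$, contains its predecessor, or is very close to its predecessor. The links before $s^*$ are tiny and lie in $\{\xi>a\}$, so they are remote. This gives a cheap curve from $u$ to $s^*$ missing $x$. Finally, a segment parallel to $v$ in $\{a<\xi<a'\}$ joins the interiors of $s^*$ and $\vp^i(s)$. Lemma~\ref{lem:line} now proves the claim.

The claim also holds with $u'$ in place of $u$, and with $-\xi$ in place of $\xi$. If $u$ and $u'$ had points strictly on the same side of $\ell$, both could be joined to $\vp^i(u)$ while missing $x$, contrary to~\eqref{eq:nobypass}. So they lie on opposite sides. If a square violated (S1), or a link violated (S2), so would its image under $\vp^i$. Joining $u$ and $u'$ to this image would again contradict~\eqref{eq:nobypass}. Hence $v$ separates all gates.
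\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
If (A) or (B) holds, apply Proposition~\ref{prop:freeline} or~\ref{prop:loop}. Otherwise Proposition~\ref{prop:exists} and Lemma~\ref{lem:sepcheck} provide a certificate, and Proposition~\ref{prop:peierls} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
We run two searches in parallel. The first looks for a derivation of (A) or (B) by the rules (R1)--(R4). A derivation is a finite object, and each of its curves can be computed to any uniform precision. Thus, if such a curve misses a given rational point, this is confirmed in finite time, and its winding number can then be computed. Running through all derivations and all precisions, the first search halts exactly when (A) or (B) holds, that is, when $p_c=1$.

The second search runs through the finite saturated sets $Q$, their systems of gates, the integers $L$, and the finite sets $W$ or vectors $v$. It applies the tests of Lemmas~\ref{lem:finitecheck} and~\ref{lem:sepcheck}. If a test succeeds, then $p_c<1$ by Proposition~\ref{prop:peierls}. If $p_c<1$, then some test succeeds by Proposition~\ref{prop:exists}. So exactly one search halts, and it gives the answer.
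\end{proof}

\section{Proof of Proposition~\ref{prop:peierls}}

Fix a certificate. The constants below depend only on it and on $(N,\D)$. We may assume that $\ve=1-p$ is small.

Consider percolation at depth $n$, and let $0\leq j\leq n$. A \emph{$j$-path} is a sequence of at least two distinct level-$n$ squares in which consecutive squares share a side. We require this side to be closed, unless each of the two squares is an end of the sequence or lies in a hole of level greater than $j$. The \emph{link} of a $j$-path is the pair of level-$j$ squares containing its ends.

A subpath of a $j$-path is a $j$-path. If $j<n$, we can cut a $j$-path at each inner square lying in a level-$(j+1)$ hole. The resulting \emph{pieces} are $(j+1)$-paths. They cross disjoint sets of edges, and their links form a subdivision of the link of the path.

Let $a_h(q)$ be the probability that, at depth $h$, there is a $0$-path with link $([0],[q])$. It is also the probability that a given level-$j$ link of type $q$ is the link of a $j$-path at depth $j+h$. By the BK inequality, for $q\notin Q$,
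\begin{equation}\label{eq:bk}
a_{h+1}(q)\leq\sum a_h(q_1)\cdots a_h(q_m),
\end{equation}
where the sum is over the skeletons of $([0],[q])$ and $q_1,\ldots,q_m$ are their types.

The terms with $m=1$ are controlled by a suitable weight. Let $\mu(q,q')$ be the number of successors of type $q'$ of a link of type $q$. Call $q\notin Q$ \emph{transient} if it is not recurrent.

\begin{lemma}\label{lem:weight}
There is a function $\omega$ on $\Z^2\setminus Q$ such that $2^{\|q\|}\leq\omega(q)\leq C2^{\|q\|}$ and
\[
\sum_{q\textup{ transient}}\omega(q)\mu(q,q')\leq\tfrac14\,\omega(q'),\qquad q'\notin Q.
\]
\end{lemma}
\begin{proof}
Put
\[
\omega(q)=\sum_{i\geq0}4^i\sum 2^{\|q_0\|}\mu(q_0,q_1)\cdots\mu(q_{i-1},q_i),
\]
where $q_i=q$ and the inner sum is over transient $q_0,\ldots,q_{i-1}$. Only the upper bound needs proof. In a non-zero term the transient types are distinct. By~\eqref{eq:back}, those with $l\leq i-\log_2\|q\|$ have norm at most $4R+3$. Hence $i\leq C+\log_2\|q\|$. For $i\geq1$ we also have $\|q_0\|\leq\|q\|/2+4R+2$, and by Lemma~\ref{lem:skeleton} the products of the $\mu$'s sum to at most $K^{2i}$. So the terms with $i\geq1$ contribute at most $C\|q\|^C2^{\|q\|/2}$.
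\end{proof}

Define
\[
S_h=\sum_{q\notin Q}\omega(q)a_h(q),\qquad T_h=\sum_{q\notin W}\omega(q)a_h(q).
\]
At depth $0$, a $0$-path whose link has type outside $Q_0$ has $l\geq2$ steps, and all of them cross closed edges. Thus
\begin{equation}\label{eq:start}
T_0\leq S_0\leq C\sum_{l\geq2}(8\ve)^l\leq C\ve.
\end{equation}

\begin{lemma}\label{lem:recursion}
There is $C_1\geq1$ such that, whenever $S_h\leq1/C_1$,
\begin{align*}
S_{h+1}&\leq C_1S_h,\\
T_{h+1}&\leq(\tfrac14+C_1S_h)T_h,\\
S_{h+1}&\leq(\tfrac14+C_1S_h)S_h+C_1\sum_{q\textup{ recurrent}}a_{h+1}(q).
\end{align*}
\end{lemma}
\begin{proof}
Multiply~\eqref{eq:bk} by $\omega(q)$ and sum over $q$. By Lemmas~\ref{lem:skeleton} and~\ref{lem:weight}, skeletons with $m$ links contribute at most $(CS_h)^m$. This gives the first inequality. For the third, use~\eqref{eq:bk} only for transient $q$. The terms with $m=1$ then contribute at most $S_h/4$.

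If $q\notin W$, then $q$ is transient. Moreover, each of its skeletons contains a type outside $W$, because $W$ is saturated and contains $Q$. In the sum over such $q$, the terms with $m=1$ therefore contribute at most $T_h/4$, and those with a given $m\geq2$ at most $mC^mS_h^{m-1}T_h$.
\end{proof}

The recursion does not contract on recurrent types. These are handled by the gates.

\begin{lemma}\label{lem:gate}
Suppose that $S_h\leq1/2$ for all $h\leq n$, and let $(e,\vp,\Omega)$ be a gate. At depth $n$, the probability that there is a $0$-path with link $e$ and inner squares in $\Omega$ is at most
\[
C\ve+C\sum_{h<n}\sqrt{T_h}.
\]
\end{lemma}
\begin{proof}
The \emph{extent} of a $j$-path is the largest distance between the index of the level-$j$ square where it starts and that of a level-$j$ square it visits. Suppose the extent is $d$. Cut the path each time it has moved by $R+1$ since the previous cut. This gives at least $\lfloor d/(R+1)\rfloor$ successive subpaths whose links have types outside $Q$. By the BK inequality,
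\begin{equation}\label{eq:extent}
\P(\text{a $j$-path of extent $d$ starts in a given level-$j$ square})\leq 2^{-\lfloor d/(R+1)\rfloor}.
\end{equation}

Let $\pi_0$ be a path as in the statement. Its link is not passable. If a $j$-path with inner squares in $\Omega$ has a non-passable link and $j<n$, then so does one of its pieces. We thus obtain $\pi_0\supset\pi_1\supset\cdots\supset\pi_n$, where $\pi_j$ is a $j$-path with a non-passable link.

The link $e$ is not remote. For the corner gate this is clear, and for the other gates it follows because the type of $e$ is in $W$. Let $j$ be the largest index for which the link of $\pi_j$ is not remote, and let $d$ be the extent of $\pi_j$. Then $\pi_j$ lies within distance $C(d+1)N^{-j}$ of $x$.

\textbf{Case 1}. $j=n$. A link formed by two squares with a common side is passable: subdivide it repeatedly into single links near a point of that side other than $x$. So $\pi_n$ has $l\geq2$ steps, and all of them cross closed edges. Since $d\leq l$, this case has probability at most $\sum_{l\geq2}Cl^2(4\ve)^l\leq C\ve$.

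\textbf{Case 2}. $j<n$. The link of $\pi_{j+1}$ is remote and not passable, so its type is outside $W$. For given $j$ and $d$, there are at most $C(d+1)^2$ choices for the level-$j$ square where $\pi_j$ starts, and likewise for the level-$(j+1)$ square where $\pi_{j+1}$ starts. Using~\eqref{eq:extent} for the former path, or the definition of $T_{n-j-1}$ for the latter, we bound the probability for this $j$ by
\[
\sum_{d\geq0}C(d+1)^2\min\big\{2^{-\lfloor d/(R+1)\rfloor},\,T_{n-j-1}\big\}\leq C\sqrt{T_{n-j-1}}.
\]
Summing over $j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:peierls}]
Put $\eta=1/(4C_1)$. We claim that for small $\ve$,
\begin{equation}\label{eq:induction}
S_h\leq\eta\quad\text{and}\quad T_h\leq2^{-h}T_0\qquad\text{for all }h\geq0.
\end{equation}
For $h=0$ this follows from~\eqref{eq:start}. Assume it up to $h$. Lemma~\ref{lem:recursion} gives $T_{h+1}\leq T_h/2$ and $S_{h+1}\leq1/4$. So Lemma~\ref{lem:gate} applies with $n=h+1$. It gives $a_{h+1}(q)\leq C\sqrt\ve$ for every recurrent $q$, with $C$ independent of $h$. The third inequality of Lemma~\ref{lem:recursion} now yields $S_{h+1}\leq\eta/2+C\sqrt\ve\leq\eta$. This proves~\eqref{eq:induction}.

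Suppose that the cluster of the origin is finite. The circuit of Lemma~\ref{lem:dual} lies in $[-N^n,N^n]^2$ for all large $n$. Rescale it by $N^{-n}$. Since it surrounds the origin, it has a subpath from $[(-1,0)]$ to $[(0,-1)]$ with inner squares in $[0,1]^2$. Each side crossed by this subpath is closed or lies between two vacant squares. As $(0,0)\in\D$, vacant subsquares of $[0,1]^2$ lie in holes of positive level. So the subpath is a $0$-path at depth $n$ with link $e_0$.

By Lemma~\ref{lem:gate} for the corner gate and~\eqref{eq:induction}, such a circuit exists in $[-N^n,N^n]^2$ with probability at most $C\sqrt\ve$. Let $n\to\infty$.
\end{proof}

\section{Possible growth of cutsets}

We close with the two constructions for Theorem~\ref{thm:examples}. In both, level-$1$ cells of $F$ whose squares share a side intersect, and $\D$ is connected through such adjacencies. So $F$ is connected by Hata's criterion~\cite{Hat85}.

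\begin{example}\label{exa:u}
Let $N=3$ and $\D=\{0,1,2\}^2\setminus\{(1,1),(1,2)\}$. This is the carpet with exactly one cut point discussed in~\cite{RWX22}. The lattice contains the half-line $\{k\}\times[0,\infty)$ whenever $k\geq0$ has no ternary digit $1$. Hence $\kappa_n(G)\geq2^n$.

Let $e=([0],[(0,2)])$. The level-$1$ squares with indices $(1,2),(1,4),(1,5),(1,6)$ form a subdivision of $e$ with types $(0,2),(0,1),(0,1)$. So (R3) applies with $\vp(z)=(z+(1,2))/3$ and $x=(1/2,1)$. It shows that the vertical segment is a cheap curve of every link of type $(0,2)$. The level-$2$ squares with indices
\[
(1,8),\ (1,10),\ (1,11),\ (1,13),\ (1,14),\ (1,16),\ (1,17),\ (1,18)
\]
now give a cheap curve of $e$ which crosses $[(0,1)]$ at abscissa $1/6$ and misses $x$. By (R4), the type $(0,2)$ is free. Finally, the subdivision $(1,2),(1,4),(1,5),(1,7),(1,8),(1,9)$ shows that $(0,3)$ is free. Thus (A) holds and $p_c(G)=1$.
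\end{example}

\begin{example}\label{exa:log}
Let
\[
Z'=\{(-1,0),(-1,1),(-2,0),(-3,-1),(-4,0)\},
\]
let $Z''$ be obtained by exchanging coordinates, and put $Z=Z'\cup Z''$. Take $N=7$, and let $\D$ consist of the $39$ digits not congruent to an element of $Z$. The right column of $\D$ occupies the rows $\{2,3,5,6\}$, and the left column the rows $\{0,1,2,4\}$.

Suppose that two non-vacant unit squares touch across the right side of $[0,7^n]^2$, away from its corners. Their row numbers differ by at most $1$ and have digits in these two sets, respectively. The common prefix of the two numbers consists of $2$'s, and the digits following the first difference are forced. So there are $O(n)$ such pairs. The top side is symmetric, and therefore $\kappa_n(G)=O(n)$. In particular the isoperimetric dimension is $1$, and~\cite{Koz07} does not apply.

We verify that $Q=Q_0\cup\{\pm(1,1)\}$, $W=\{q:\|q\|\leq1\}$ and $L=2$ give a certificate. The holes have indices in $Z+7\Z^2$, and $Z\subset[-4,1]^2$. So a subdivision of a level-$0$ link with types in $W$ uses holes from at most one translate $Z+7z$. If it uses any, it stays in the four level-$0$ squares with corner $z$. It follows that $W$ is saturated.

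Next consider a subdivision of $e_0$ with types in $W$. Its inner squares have indices in $Z$. On $Z'$ and on the second quadrant, the indices satisfy $z_2-z_1\geq1$, with equality only at $(-1,0)$. On $Z''$ and on the fourth quadrant, they satisfy $z_2-z_1\leq-1$, with equality only at $(0,-1)$. A step in $W$ changes $z_2-z_1$ by at most $2$. Hence
\begin{equation}\label{eq:forced}
\text{every subdivision of $e_0$ with types in $W$ contains the link $e_0/7$.}
\end{equation}
Since this link has type $(1,-1)\notin Q$, the set $Q$ is saturated too.

Let $\|q\|\geq2$. By symmetry, assume that the second coordinate of $q$ equals $\|q\|$. The first square of a successor of $([0],[q])$ has row number at most $8$. The second has row number at least $7\|q\|-3$, since $(0,-4)$ differs from no other hole by a vector of $Q$. So $q\to q'$ implies $\|q'\|\geq7\|q\|-11>\|q\|$.

The recurrent types are therefore $\pm(1,-1)$. For their gates we take $e_0$ and its reverse, with $\vp(z)=z/7$. None of the links $e_0/7^i$ is remote. By~\eqref{eq:forced} and the minimality in the definition, none is passable, for either choice of $\Omega$. The same holds for their reverses. We have a certificate, and $p_c(G)<1$.
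\end{example}

\end{document}
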